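\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\E}{\mathcal E}
\newcommand{\D}{\mathcal D}
\newcommand{\V}{\mathcal V}
\newcommand{\Hs}{\mathcal H^{n-1}}
\newcommand{\AD}{\mathfrak A_D}
\newcommand{\fe}{\mathfrak e}
\newcommand{\fF}{\mathfrak F}
\newcommand{\one}{\mathbf 1}
\newcommand{\ol}{\overline}
\newcommand{\da}{\partial_t^{\mathrm a}}
\newcommand{\dx}{\,\mathrm dx}
\newcommand{\dr}{\,\mathrm dr}
\newcommand{\dt}{\,\mathrm dt}
\allowdisplaybreaks

\begin{document}
\begin{center}
\Large Complete damage in linear elastic materials with exact exclusion\\ -- \\
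Global existence, flow rule and optimal time regularity
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Heinemann and Kraus proposed a rate-dependent model of complete damage in which every piece of material that loses contact with the Dirichlet boundary is excluded from the body. They proved global existence of solutions with a fineness $\eta>0$, which may violate the exclusion rule on small sets during short time intervals.

We construct global weak solutions which obey the rule exactly at every time, however the exclusions accumulate. The degradation function may be flat at zero, and the damage flow rule holds almost everywhere without additional regularity assumptions. The damage variable has no Cantor part in time, and its jumps are summable in $L^{n/(n-1)}$. This exponent is optimal: for suitable damage potentials and initial data, no weak solution has jumps which are summable in a smaller Lebesgue space. In particular, for $n\ge3$ the fineness cannot in general be removed within the original class $SBV^2(0,T;L^2(\Omega))$. One restriction remains. At positive jump times, the energy is compared with bounded displacement fields and their limits instead of all locally $H^1$ fields.
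\end{abstract}

\noindent\textit{Key words:} complete damage, linear elasticity, time-dependent domain, doubly nonlinear differential inclusion, global existence.

\section{Motivation}

In the gradient theory of Fr\'emond and Nedjar \cite{FN96}, the integrity of a solid is described by a phase field $z\in[0,1]$ which weakens the elastic response. Damage is complete if no stiffness is left at $z=0$. The body may then fall apart, and the force balance no longer determines the displacement of the loose pieces.

For rate-independent processes, complete damage has been treated in terms of energies and stresses \cite{BMR09,MRZ10,Mie11}. A rate-dependent model with viscosity and inertia is analyzed in \cite{RR14}, and a reversible one in \cite{BFS17}. For irreversible rate-dependent damage which stays incomplete, weak solutions are constructed in \cite{HK11} and, for more regular data, strong solutions in \cite{KRZ19}.

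The work closest to ours is that of Heinemann and Kraus \cite{HK15a}; see \cite{HK15b} for a coupling with phase separation. They pose the quasi-static force balance and the damage inclusion on the union $F(t)$ of those components of $\{z(t)>0\}$ which are attached to the Dirichlet boundary. When a component becomes detached, $z$ is set to zero on it. Their construction restarts the evolution after each exclusion, which is impossible when exclusion times accumulate from the right. Their main result \cite[Theorem 3.10]{HK15a} therefore provides solutions \emph{with fineness} $\eta>0$: after such an accumulation point, detached material of volume less than $\eta$ may be kept for a time $\eta$. Exact solutions are obtained only locally in time and for strictly positive initial data. We know of no later publication which removes the fineness.

The aim of this paper is to do so. We prove the following.
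\begin{itemize}
\item There are global solutions for which the exclusion rule holds at all times. The hypothesis $g'\ge\mathrm{const}>0$ on the degradation function is not needed, so that $g(z)=z^2$ is covered.
\item These solutions satisfy the flow rule almost everywhere. In \cite{HK15a} it is recovered only for solutions which are assumed to be smooth.
\item The jumps of $z$ are summable in $L^{n/(n-1)}(\Omega)$, and the exponent cannot be increased.
\end{itemize}
Our notion of solution differs from that of \cite{HK15a} in two points, which are stated in Remark \ref{rem:compare}. The first change is unavoidable. We do not know whether the second one is.

The idea is to let the loose pieces evolve and to delete all of them afterwards. The pieces, each taken at the moment of its detachment, are disjoint open sets. Hence they are countable, and no Cantor part arises. The one-sided variational inequality yields a \emph{lower} energy estimate on each piece. Subtracting these estimates from the upper energy estimate of the whole body gives the upper estimate for the part that remains. To control the energy directly after a jump, we show that the damage variable without exclusions is continuous in time with values in $W^{1,p}(\Omega)$.

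Several tools are borrowed. The residual stiffness and the lowering of the initial datum come from \cite{BMR09,HK15a}, and the use of Korn's inequality on admissible sets from \cite{HK15a}. Deducing a lower energy estimate from a one-sided condition is familiar from rate-independent theory, see e.g.\ \cite{DFT05}. Our proof of the flow rule propagates a Lewy--Stampacchia type bound through a time discretization, as Akagi and Kimura \cite{AK19} did for the unidirectional heat equation.

Section \ref{sec:notation} fixes the notation. Section \ref{sec:model} contains the model and the results, which are proven in Section \ref{sec:proof}. Two facts on Sobolev functions are deferred to the appendix.

\section{Notation}\label{sec:notation}

Throughout, $\Omega\subset\R^n$ is a bounded Lipschitz domain, $D\subseteq\partial\Omega$ is a Borel set with $\Hs(D)>0$, $\Omega_T:=\Omega\times(0,T)$ and $p>n\geq1$. Elements of $W^{1,p}(\Omega)$ are regarded as continuous functions on $\ol\Omega$. Topological notions for subsets of $\ol\Omega$ and $\ol{\Omega_T}$ refer to the \emph{relative} topology. In particular, a compact subset of an open set may meet $\partial\Omega$.

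\medskip
\begin{tabular}{ll}
$r_+$, $\one_A$, $\|\cdot\|_q$ & positive part, characteristic function, norm of $L^q(\Omega)$\\
$a(\xi)$, $\Delta_pz$ & $|\xi|^{p-2}\xi$ and $\operatorname{div}a(\nabla z)$\\
$\epsilon(u)$ & symmetric part of $\nabla u$\\
$H^1(A)$ & $H^1(A\cap\Omega;\R^n)$ for an open set $A\subseteq\ol\Omega$\\
$H^1_D$ & fields in $H^1(\Omega)$ with zero trace on $D$\\
$\theta(r)$ & the cut-off function $\min\{1,(r-1)_+\}$
\end{tabular}
\medskip

A \emph{patch} is an open connected set $V\subseteq\ol\Omega$ such that $V\cap\Omega$ is a Lipschitz domain. The patches form a base of the topology of $\ol\Omega$. Thus an open set $A$ has at most countably many components, and these are open and path-connected. A field is in $H^1_{\rm loc}(A)$ if it is in $H^1(V)$ for every patch $V\Subset A$.

An open set $G\subseteq\ol{\Omega_T}$ is \emph{shrinking} if its time slices $G(t)$ are non-increasing in $t$. We write $u\in L^2_tH^1_{x,\rm loc}(G)$ if $u\in L^2(0,t;H^1(V))$ for all $t$ and all patches $V\Subset G(t)$.

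A function $z\in BV(0,T;L^1(\Omega))$ has one-sided limits $z^\pm(t)$, with $z^-(0):=z^+(0)$, and a countable jump set $J_z\subset(0,T)$. It belongs to $SBV(0,T;L^1(\Omega))$ if
\[
z^+(t)=z^+(0)+\int_0^t\da z\dr+\sum_{s\in J_z\cap(0,t]}\big(z^+(s)-z^-(s)\big),\qquad 0\le t<T,
\]
for some $\da z\in L^1(\Omega_T)$. We put
\[
\operatorname{Jump}_q(z;t):=\sum_{s\in J_z\cap(0,t)}\|z^+(s)-z^-(s)\|_q .
\]
For bounded $z$ of this kind, $z\in SBV^2(0,T;L^2(\Omega))$ means that $\da z\in L^2(\Omega_T)$ and $\operatorname{Jump}_2(z;T)<\infty$.

\section{Modeling and main results}\label{sec:model}

\subsection{Classical formulation}

Let $\alpha\ge0$, $\beta>0$, and let $\CC$ be a symmetric positive definite tensor on $\R^{n\times n}_{\rm sym}$. The elastic energy density is
\[
W(e,z):=g(z)Q(e),\qquad Q(e):=\tfrac12\CC e:e .
\]
For the degradation function $g$ and the damage potential $h$ we always assume
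\begin{equation}\label{eq:gh}
g,h\in C^1([0,1]),\quad g(0)=h(0)=0,\quad g'\ge0,\quad g>0\text{ on }(0,1],\quad h\ge0 .
\end{equation}

\begin{definition}[Admissible sets, \cite{HK15a}]
For an open set $A\subseteq\ol\Omega$, let $\AD(A)$ be the union of all components $P$ of $A$ with $\Hs(P\cap D)>0$. We call $A$ \emph{admissible} if $\AD(A)=A$. On subsets of $\ol{\Omega_T}$, the operation $\AD$ acts slice by slice.
\end{definition}

The model of \cite{HK15a}, without volume forces, is the system
\begin{subequations}\label{eq:system}
\begin{align}
0&=\operatorname{div}W_{,e}(\epsilon(u),z),\\
0&\in-\Delta_pz+W_{,z}(\epsilon(u),z)+h'(z)-\alpha+\beta\partial_tz+\partial I_{(-\infty,0]}(\partial_tz)\label{eq:inclusion}
\end{align}
\end{subequations}
on the unknown set $F=\AD(\{z>0\})$, with $z(0)=z^0$. Here $\partial I_{(-\infty,0]}$ is the subdifferential of the indicator function. On $F(t)\cap D$ one prescribes $u=b$. The rest of $F(t)\cap\partial\Omega$ is traction free, $z$ satisfies the natural boundary condition on $F(t)\cap\partial\Omega$, and $z=0$ on $\ol{F(t)}\setminus F(t)$.

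The conditions on $h$ in \eqref{eq:gh} are only a normalization, because \eqref{eq:system} is unchanged if $(h,\alpha)$ is replaced by $(h-h(0)+cz,\alpha+c)$.

\subsection{Weak formulation}

We use the energies and the dissipation
\begin{gather*}
\Phi(z):=\frac1p\int_\Omega|\nabla z|^p\dx,\qquad \Psi(z):=\Phi(z)+\int_\Omega h(z)\dx,\\
\E(e,z):=\Psi(z)+\int_{\{z>0\}}W(e,z)\dx,\qquad
\D(z;s,t):=\int_s^t\!\!\int_\Omega\big(\alpha|\da z|+\beta|\da z|^2\big)\dx\dr .
\end{gather*}
For $z\in W^{1,p}(\Omega)$ with $0\le z\le1$, the virtual displacements of finite energy form the space
\[
\V(z):=\Big\{\zeta\in H^1_{\rm loc}(\{z>0\})\;\Big|\;\zeta=0\text{ on }D\cap\{z>0\},\ \int_{\{z>0\}}g(z)|\epsilon(\zeta)|^2\dx<\infty\Big\}.
\]
Let $\V_0(z)$ be the closure of its bounded elements with respect to the seminorm $\|\sqrt{g(z)}\,\epsilon(\zeta)\|_2$. Componentwise truncation shows that
\begin{equation}\label{eq:V0}
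\zeta\in\V(z),\quad g(z)|\nabla\zeta|^2\in L^1(\{z>0\})\quad\Longrightarrow\quad\zeta\in\V_0(z).
\end{equation}

\begin{definition}[Weak solution]\label{def:weak}
A pair $(u,z)$ is a weak solution for the data $(z^0,b)$ if the following holds, where $F:=\AD(\{z^->0\})$ and $e:=\epsilon(u)\one_F$.
\begin{enumerate}
\item[(i)] \textit{Regularity.} The set $F$ is shrinking, $u\in L^2_tH^1_{x,\rm loc}(F)$,
\[
z\in L^\infty(0,T;W^{1,p}(\Omega))\cap SBV(0,T;L^1(\Omega)),\qquad \da z\in L^2(\Omega_T),
\]
$W(e,z)\in L^\infty(0,T;L^1(\Omega))$ and $W_{,z}(e,z)\in L^1(\Omega_T)$.
\item[(ii)] \textit{Equilibrium.} For a.e.\ $t$ we have $u=b$ on $F(t)\cap D$ and
\[
\int_{F(t)}W_{,e}(e,z):\epsilon(\zeta)\dx=0\qquad\text{for all }\zeta\in H^1_D .
\]
\item[(iii)] \textit{One-sided variational inequality.} We have $z^+(0)=z^0$, $0\le z\le1$, $\da z\le0$ and, for a.e.\ $t$ and all $0\le\psi\in W^{1,p}(\Omega)$,
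\begin{equation}\label{eq:VI}
\int_{F(t)}\Big(a(\nabla z)\cdot\nabla\psi+\big(W_{,z}(e,z)+h'(z)\big)\psi\Big)\dx\le\int_\Omega(\alpha-\beta\da z)\psi\dx .
\end{equation}
\item[(iv)] \textit{Exclusion rule.} $z^+(t)=z^-(t)\one_{F(t)}$ for every $t\in[0,T)$.
\item[(v)] \textit{Energy inequality.} For a.e.\ $t$,
\begin{equation}\label{eq:EI}
\E(e(t),z(t))+\D(z;0,t)+\sum_{s\in J_z\cap(0,t]}\big(\E^-(s)-\fe_s^+\big)\le\fe_0^++\mathcal W(0,t),
\end{equation}
where
\[
\mathcal W(s,t):=\int_s^t\!\!\int_{F(r)}W_{,e}(e,z):\epsilon(\partial_tb)\dx\dr,\qquad
\E^-(s):=\lim_{r\uparrow s}\operatorname*{ess\,inf}_{(r,s)}\E(e,z).
\]
The numbers $\fe_s^+\ge0$ satisfy $\fe_s^+\le\E^-(s)$ for $s\in J_z$, and
\begin{equation}\label{eq:upper}
\fe_s^+\le\E\big(\epsilon(b(s)+\zeta),z^+(s)\big)
\end{equation}
for all $\zeta\in\V(z^0)$ if $s=0$, and for all $\zeta\in\V_0(z^+(s))$ if $s\in J_z$.
\end{enumerate}
\end{definition}

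\begin{remark}\label{rem:compare}
If $g'(0)>0$, then $|e|^2\le C(W+W_{,z})$, so (i) gives $e\in L^2(F)$. Under the hypotheses of \cite{HK15a}, Definition \ref{def:weak} is therefore their notion \emph{without} fineness \cite[Definition 3.5]{HK15a}, with two changes.
\begin{enumerate}
\item[(i)] We do not ask for $\operatorname{Jump}_2(z;T)<\infty$. Our solutions have this property if $n\le2$. For $n\ge3$ it cannot be required in general, by Theorem \ref{thm:sharp}.
\item[(ii)] For $s\in J_z$, estimate \eqref{eq:upper} is required on $\V_0$, whereas \cite{HK15a} uses $\V$. By \eqref{eq:V0}, all fields in $H^1(F(s))$ vanishing on $D\cap F(s)$ are admitted. Only such fields enter the proof that smooth weak solutions are classical \cite[Theorem 3.7]{HK15a}. For $n=1$ we have $\V_0=\V$.
\end{enumerate}
\end{remark}

\subsection{Main results}

\begin{theorem}[Global existence with exact exclusion]\label{thm:main}
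Let $b\in W^{1,1}(0,T;H^1(\Omega))$, and let $z^0\in W^{1,p}(\Omega)$ with $0\le z^0\le1$ and $\{z^0>0\}$ admissible. Then there is a weak solution on $[0,T]$ with the following additional properties.
\begin{enumerate}
\item[(a)] \textup{Jumps.} The jumps of $z$ are absolutely summable in $W^{1,1}(\Omega)$. In particular, $\operatorname{Jump}_q(z;T)<\infty$ for $1\le q\le n/(n-1)$, and $z\in SBV^2(0,T;L^2(\Omega))$ if $n\le2$.
\item[(b)] \textup{Energy.} There is a right-continuous function $\fe\ge0$ on $[0,T)$ with $\E(e(t),z(t))\le\fe(t)$ for a.e.\ $t$,
\begin{equation}\label{eq:upperAll}
\fe(t)\le\E\big(\epsilon(b(t)+\zeta),z^+(t)\big)\qquad\text{for all $t$ and all }\zeta\in\V_0(z^+(t)),
\end{equation}
and, for all $0\le s\le t<T$,
\begin{equation}\label{eq:EIall}
\fe(t)+\D(z;s,t)+\sum_{r\in J_z\cap(s,t]}\Psi\big(z^-(r)-z^+(r)\big)\le\fe(s)+\mathcal W(s,t).
\end{equation}
\item[(c)] \textup{Flow rule.} For a.e.\ $t$, the distribution
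\[
\mu(t):=\Delta_pz-W_{,z}(e,z)-h'(z)+\alpha-\beta\da z
\]
is a non-negative Radon measure on $F(t)\cap\Omega$. It vanishes on the set of all $x$ with $z^+(x,t)<z^+(x,s)$ for every $s<t$. If $(\Delta_pz)^{\rm ac}$ denotes the Lebesgue density of $\Delta_pz(t)$, then
\begin{equation}\label{eq:flow}
\beta\da z=-\big(W_{,z}(e,z)+h'(z)-\alpha-(\Delta_pz)^{\rm ac}\big)_+\qquad\text{a.e.\ in }F .
\end{equation}
On the open set $F\cap\Omega_T\cap\{z^+<z^0\}$ we have $\mu\in L^\infty_{\rm loc}$ and $\Delta_pz\in L^2_{\rm loc}$, and \eqref{eq:inclusion} holds there almost everywhere.
\end{enumerate}
\end{theorem}

\begin{theorem}[Optimality of the exponent]\label{thm:sharp}
Let $n\ge2$, $h'(0)>\alpha$ and $b\in W^{1,1}(0,T;H^1(\Omega))$. There is a Lipschitz function $z^0$ with $0\le z^0\le1$ and $\{z^0>0\}$ admissible such that every weak solution satisfies
\[
\operatorname{Jump}_q(z;t)=\infty\qquad\text{for all }q>\tfrac n{n-1}\text{ and all }t\in(0,T].
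\]
If $n\ge3$, there is consequently no weak solution with $z\in SBV^2(0,T;L^2(\Omega))$.
\end{theorem}

The last result concerns the larger space $\V$. Let $C_z$ be the set of limits of strictly decreasing sequences in $J_z$. Outside intervals of length $\eta$ following $C_z$, that is, wherever a solution with fineness $\eta$ has to carry out exclusions, we can keep the full space $\V$.

\begin{proposition}[Unbounded comparison fields]\label{prop:eta}
For the data of Theorem \ref{thm:main} and every $\eta>0$, there is a weak solution satisfying \textup{(a)} and \textup{(b)}, with $\fe_s^+\le\fe(s)$, such that
\[
\fe(t)\le\E\big(\epsilon(b(t)+\zeta),z^+(t)\big)+\eta\qquad\text{for all $t\in[0,T)$ and all }\zeta\in\V(z^+(t)).
\]
The summand $\eta$ can be omitted at $t=0$ and at every $t\in J_z\setminus\bigcup_{s\in C_z}(s,s+\eta)$.
\end{proposition}

\begin{remark}
Two questions are left open. For $n\ge2$, we do not know whether \eqref{eq:upper} can be achieved on $\V$ at all jump times simultaneously. For $n\ge3$ and $h'(0)\le\alpha$, in particular for $h=0$, we do not know whether $\operatorname{Jump}_2(z;T)$ can be infinite.
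\end{remark}

\section{Proof of the main results}\label{sec:proof}

\subsection{Preliminaries}

\subsubsection{Korn's inequality and the reduced energy}

We use Korn's inequality in the following standard form. If $V$ is a patch and $|\cdot|_*$ is a continuous seminorm on $H^1(V)$ which is a norm on the infinitesimal rigid motions, then
\begin{equation}\label{eq:Korn}
\|\zeta\|_{H^1(V)}\le C\big(\|\epsilon(\zeta)\|_{L^2(V)}+|\zeta|_*\big).
\end{equation}
Examples are the $L^2$-norm on a non-empty open subset of $V$ and, if $\Hs(V\cap D)>0$, the $L^2$-norm of the trace on $V\cap D$.

\begin{lemma}\label{lem:Korn}
Let $A$ be admissible and $K\subseteq A$ compact. There are an admissible set $A'$ with $K\subseteq A'\Subset A$ and a constant $C$ such that $\|\zeta\|_{H^1(A')}\le C\|\epsilon(\zeta)\|_{L^2(A')}$ for all $\zeta\in H^1(A')$ vanishing on $A'\cap D$.
\end{lemma}

\begin{proof}
Cover $K$ by finitely many patches compactly contained in $A$. By connectedness, each of them is joined by a finite chain of overlapping patches of this kind to a patch $V$ with $\Hs(V\cap D)>0$. Let $A'$ be the union of these chains, and apply \eqref{eq:Korn} successively along each chain, starting from $V$.
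\end{proof}

The reduced elastic energy is
\[
\fF(t,y):=\inf_{\zeta\in\V(y)}\int_{\{y>0\}}W\big(\epsilon(b(t)+\zeta),y\big)\dx .
\]
Only $\AD(\{y>0\})$ contributes to it, since one may choose $\zeta=-b(t)$ on the other components.

\begin{lemma}\label{lem:lsc}
Let $y\in C([t_0,t_1];W^{1,p}(\Omega))$ be non-increasing in $t$, with $0\le y\le1$. Then $F:=\AD(\{y>0\})$ is shrinking, and $t\mapsto\fF(t,y(t))$ is lower semicontinuous.
\end{lemma}

\begin{proof}
The slices of $F$ are clearly non-increasing. Let $K\subseteq F(t)$ be compact and let $A'$ be given by Lemma \ref{lem:Korn}. For $s$ near $t$ we have $y(s)\ge c>0$ on $\ol{A'}$, and hence $A'\subseteq F(s)$. So $F$ is open.

Let $s_m\to t$, and let $\zeta_m$ be optimal for $\fF(s_m,y(s_m))$ up to $1/m$. These energies are bounded, so for large $m$ the fields $\zeta_m$ are bounded in $H^1(A')$. Exhausting $F(t)$, we extract from any subsequence a further one which converges weakly in $H^1_{\rm loc}(F(t))$. The limit vanishes on $F(t)\cap D$. Weak lower semicontinuity on compact subsets of $F(t)$ gives $\fF(t,y(t))\le\liminf\fF(s_m,y(s_m))$.
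\end{proof}

\subsubsection{Consequences of the one-sided inequality}

\begin{lemma}[Localization]\label{lem:local}
Let $y\in W^{1,p}(\Omega)$, $0\le y\le1$, $Y:=\{y>0\}$, $W(e,y)\in L^1(Y)$ and $\varrho\in L^1(\Omega)$. Assume that
\begin{equation}\label{eq:localVI}
\int_A\Big(a(\nabla y)\cdot\nabla\psi+\big(W_{,z}(e,y)+\varrho\big)\psi\Big)\dx\le0
\end{equation}
for $A=Y$ and all $0\le\psi\in W^{1,p}(\Omega)$ with compact support in $Y$.
\begin{enumerate}
\item[(i)] Then $W_{,z}(e,y)\in L^1(Y)$, and \eqref{eq:localVI} holds for every union $A$ of components of $Y$ and all $0\le\psi\in W^{1,p}(\Omega)$.
\item[(ii)] Let $\sigma:=W_{,e}(e,y)\one_Y$. If $\int_Y\sigma:\epsilon(\zeta)\dx=0$ for all $\zeta\in H^1_D$, then this holds for all $\zeta\in\V_0(y)$. In particular,
\begin{equation}\label{eq:nowork}
\int_{Y\setminus\AD(Y)}\sigma:\epsilon(\xi)\dx=0\qquad\text{for all }\xi\in H^1(\Omega).
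\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By Lemma \ref{lem:trunc}, we may test with $\psi\,\theta(y\one_A/\delta)$. The term containing $\theta'$ is non-negative and can be dropped. Let $\delta\downarrow0$, using monotone convergence for the term with $W_{,z}\ge0$. The choice $\psi=1$ gives the integrability.

(ii) We have $\nabla y\in L^2$. This is clear for $n\ge2$. For $n=1$, part (i) shows that $(a(y'))'$ is a finite measure, so $y'$ is bounded. Let $\zeta\in\V(y)$ be bounded and put $\theta_\delta:=\theta(g(y)/\delta)$. Then $\theta_\delta\zeta\in H^1_D$, whence
\[
\Big|\int_Y\theta_\delta\,\sigma:\epsilon(\zeta)\dx\Big|\le\|\zeta\|_\infty\int_Y|\sigma||\nabla\theta_\delta|\dx\le C\int_{\{\delta<g(y)<2\delta\}}g'(y)|e||\nabla y|\dx .
\]
The last integrand is in $L^1(Y)$ by (i), so the right-hand side tends to $0$. The identity extends to $\V_0(y)$ by the Cauchy--Schwarz inequality. Finally, $\xi\one_{Y\setminus\AD(Y)}\in\V_0(y)$ by \eqref{eq:V0}.
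\end{proof}

\begin{lemma}[Lower energy estimate and continuity]\label{lem:lower}
Let $y\in L^\infty(t_0,t_1;W^{1,p}(\Omega))\cap H^1(t_0,t_1;L^2(\Omega))$ with $0\le y\le1$ and $\partial_ty\le0$. Assume that, for a.e.\ $t$ and all $0\le\psi\in W^{1,p}(\Omega)$,
\begin{equation}\label{eq:sub}
\int_\Omega a(\nabla y)\cdot\nabla\psi\dx\le\int_{\{y(t)>0\}}\big(\alpha-h'(y)-\beta\partial_ty\big)\psi\dx .
\end{equation}
Then $y\in C([t_0,t_1];W^{1,p}(\Omega))$, and $\Lambda(t):=\Psi(y(t))+\D(y;t_0,t)$ is non-decreasing.
\end{lemma}

\begin{proof}
The function $y$ is weakly continuous with values in $W^{1,p}(\Omega)$. For $\lambda>0$, the function $y(s)-y(s+\lambda)$ is non-negative and vanishes where $y(s)=0$. By convexity and \eqref{eq:sub}, for a.e.\ $s$,
\[
\Phi(y(s))-\Phi(y(s+\lambda))\le\int_\Omega\big(\alpha-h'(y(s))-\beta\partial_ty(s)\big)\big(y(s)-y(s+\lambda)\big)\dx .
\]
Divide by $\lambda$ and let $\lambda\downarrow0$. Since the difference quotients of $y$ converge in $L^2$, we get $\Lambda'\ge0$ in the sense of distributions. Thus $\Lambda=\widetilde\Lambda$ a.e.\ for a non-decreasing function $\widetilde\Lambda$.

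Now fix any $t\in[t_0,t_1]$. Let $I_\lambda\subset(t_0,t_1)$ be either $(t-\lambda,t)$ or $(t,t+\lambda)$, and let $R_\lambda:=\int_{I_\lambda}\|\partial_ty\|_2^2\dr$. Choose $s=s_\lambda\in I_\lambda$ at which \eqref{eq:sub} holds, $\Lambda(s)=\widetilde\Lambda(s)$ and $\|\partial_ty(s)\|_2^2\le R_\lambda/\lambda$. Then $w:=y(s)-y(t)$ satisfies
\[
\big(1+\|\partial_ty(s)\|_2\big)\|w\|_2\le(\lambda R_\lambda)^{1/2}+R_\lambda\to0\qquad(\lambda\downarrow0).
\]
Given $\kappa>0$, let $\ol w\ge|w|$ be the majorant from Lemma \ref{lem:major}. Testing \eqref{eq:sub} with $w+\ol w\ge0$ yields
\begin{align*}
\Phi(y(s))-\Phi(y(t))&\le\int_\Omega a(\nabla y(s))\cdot\nabla(w+\ol w)\dx-\int_\Omega a(\nabla y(s))\cdot\nabla\ol w\dx\\
&\le C_\kappa\big(1+\|\partial_ty(s)\|_2\big)\|w\|_2+C\kappa .
\end{align*}
Let $\lambda\downarrow0$ and then $\kappa\downarrow0$. Together with lower semicontinuity, this gives $\Phi(y(s_\lambda))\to\Phi(y(t))$. Hence both one-sided limits of $\widetilde\Lambda$ at $t$ equal $\Lambda(t)$. So $\Lambda$ is continuous and non-decreasing. In particular, $\|\nabla y(t)\|_p$ is continuous, and uniform convexity turns weak continuity into strong continuity.
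\end{proof}

\subsection{Degenerate limit}

We first construct an evolution in which nothing is excluded. Compared with \cite[Proposition 4.12]{HK15a}, we need an energy inequality between arbitrary times and strong convergence of the strains. For a damage variable $y$ and a strain $e$ we abbreviate
\[
Y:=\{y>0\},\quad F:=\AD(Y),\quad\sigma:=W_{,e}(e,y)\one_Y,\quad f:=W_{,z}(e,y)+h'(y)-\alpha .
\]

\begin{definition}[Evolution without exclusion]\label{def:evo}
An evolution without exclusion on $[t_0,t_1)$ consists of a function $y$, measurable fields $e$ on $Y$ and $u$ on $F$, and a right-continuous function $U:[t_0,t_1)\to[0,\infty)$ with the following properties.
\begin{enumerate}
\item[(E1)] $y\in C([t_0,t_1];W^{1,p}(\Omega))\cap H^1(t_0,t_1;L^2(\Omega))$, $0\le y\le1$ and $\partial_ty\le0$. For a.e.\ $t$ we have $u(t)\in H^1_{\rm loc}(F(t))$, $\epsilon(u)=e$ in $F(t)$ and $u=b$ on $F(t)\cap D$.
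\item[(E2)] For a.e.\ $t$ we have $\int_\Omega\sigma:\epsilon(\zeta)\dx=0$ for all $\zeta\in H^1_D$, and
\[
\int_{Y(t)}W(e,y)\dx\le U(t)=\frac12\int_\Omega\sigma:\epsilon(b)\dx .
\]
\item[(E3)] For a.e.\ $t$ and all $0\le\psi\in W^{1,p}(\Omega)$ with compact support in $Y(t)$,
\[
\int_{Y(t)}\big(a(\nabla y)\cdot\nabla\psi+(f+\beta\partial_ty)\psi\big)\dx\le0 .
\]
\item[(E4)] The following function is non-increasing:
\[
N(t):=U(t)+\Psi(y(t))+\D(y;t_0,t)-\int_{t_0}^t\!\int_\Omega\sigma:\epsilon(\partial_tb)\dx\dr .
\]
\end{enumerate}
\end{definition}

By (E2), $\|\sigma\|_2^2\le CU\le C'\|\sigma\|_2$. Thus $U$ and $\|\sigma\|_2$ are bounded in terms of the data.

\begin{proposition}[Degenerate limit]\label{prop:limit}
Let $t_0\in[0,T)$ and $y^0\in W^{1,p}(\Omega)$ with $0\le y^0\le1$. There is an evolution without exclusion on $[t_0,T)$ with $y(t_0)=y^0$ and $U(t_0)\le\fF(t_0,y^0)$.
\end{proposition}

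\begin{proof}
We may assume $t_0=0$.

\smallskip\noindent\textit{Step 1: Time discretization.}
Let $T/\tau\in\mathbb N$, $b_k:=b(k\tau)$ and $y_0:=(y^0-\tau)_+$. Take $\zeta\in\V(y^0)$ optimal for $\fF(0,y^0)$ up to $\tau/2$. Multiply it by a Lipschitz function which equals $1$ on $\{y_0>0\}$ and has compact support in $\{y^0>0\}$. The product lies in $H^1_D$. As $g(y_0)\le g(y^0)$, we can fix $\varepsilon\in(0,\tau]$ so small that
\begin{equation}\label{eq:initial}
\min_{u\in b_0+H^1_D}\int_\Omega(g(y_0)+\varepsilon)Q(\epsilon(u))\dx\le\fF(0,y^0)+\tau .
\end{equation}

Given $y_k$, put $c_k:=g(y_k)+\varepsilon$. Let $u_k$ minimize $\int_\Omega c_kQ(\epsilon(u))\dx$ on $b_k+H^1_D$, let $U_k$ be the minimum and $e_k:=\epsilon(u_k)$. Then
\begin{equation}\label{eq:discEq}
\int_\Omega c_k\CC e_k:\epsilon(\zeta)\dx=0\quad(\zeta\in H^1_D),\qquad U_k=\frac12\int_\Omega c_k\CC e_k:\epsilon(b_k)\dx\le C,
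\end{equation}
where the bound follows by comparison with $b_k$.

As is customary in energy-consistent schemes, we use difference quotients. Let $[g](r,s):=\int_0^1g'(s+\lambda(r-s))\,\mathrm d\lambda$, define $[h]$ likewise, and set
\[
\gamma_k(x,r):=[g](r,y_k(x))\,Q(e_k(x))+[h](r,y_k(x))-\alpha .
\]
Let $y_{k+1}$ minimize
\[
\Phi(w)+\int_\Omega\Big(\int_{y_k}^w\gamma_k(x,r)\dr+\frac\beta{2\tau}(w-y_k)^2\Big)\dx
\]
among all $w\in W^{1,p}(\Omega)$ with $0\le w\le y_k$. A minimizer exists because $|\gamma_k|\le C(1+|e_k|^2)$ and $W^{1,p}(\Omega)$ embeds compactly into $C(\ol\Omega)$. With $v_k:=(y_{k+1}-y_k)/\tau\le0$ and $f_k:=\gamma_k(\cdot,y_{k+1})\ge-C$, all such $w$ satisfy
\begin{equation}\label{eq:EL}
\int_\Omega\Big(a(\nabla y_{k+1})\cdot\nabla(w-y_{k+1})+(f_k+\beta v_k)(w-y_{k+1})\Big)\dx\ge0 .
\end{equation}
For $0\le\psi\in W^{1,p}(\Omega)$, insert $w=(y_{k+1}-\lambda\psi)_+$, divide by $\lambda$ and let $\lambda\downarrow0$. The gradient term on $\{y_{k+1}\le\lambda\psi\}$ is non-positive and can be dropped, so
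\begin{equation}\label{eq:discVI}
\int_{\{y_{k+1}>0\}}\big(a(\nabla y_{k+1})\cdot\nabla\psi+(f_k+\beta v_k)\psi\big)\dx\le0 .
\end{equation}

\smallskip\noindent\textit{Step 2: A-priori estimates.}
The choice $w=y_k$ in \eqref{eq:EL} and the convexity of $\Phi$ give
\[
\Psi(y_{k+1})+\tau\int_\Omega(\alpha|v_k|+\beta v_k^2)\dx\le\Psi(y_k)+\int_\Omega(c_k-c_{k+1})Q(e_k)\dx .
\]
Using $u_k+b_{k+1}-b_k$ as a competitor for $U_{k+1}$, we obtain with $\delta_k:=\epsilon(b_{k+1}-b_k)$
\begin{multline}\label{eq:discEI}
U_{k+1}+\Psi(y_{k+1})+\tau\int_\Omega(\alpha|v_k|+\beta v_k^2)\dx\\
\le U_k+\Psi(y_k)+\int_\Omega c_{k+1}\CC e_k:\delta_k\dx+C\|\delta_k\|_2^2 .
\end{multline}
Here $\|c_{k+1}e_k\|_2\le C$, $\sum_k\|\delta_k\|_2\le C$, and $\sum_k\|\delta_k\|_2^2\to0$ as $\tau\to0$. Hence $\|y_k\|_{W^{1,p}}$ and $\sum_k\tau\|v_k\|_2^2$ are bounded.

For $l<k$ and $\delta:=\epsilon(b_k-b_l)$, equation \eqref{eq:discEq} and $c_k\le c_l$ imply
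\[
U_k+\int_\Omega c_kQ(e_l+\delta-e_k)\dx=\int_\Omega c_kQ(e_l+\delta)\dx\le U_l+C\|\delta\|_2 .
\]
For $C_0$ large, the bounded sequence $m_k:=C_0\int_0^{k\tau}\|\partial_tb\|_{H^1}\dt-U_k$ is therefore non-decreasing, and
\begin{equation}\label{eq:stab}
\int_\Omega c_k|e_k-e_l|^2\dx\le C(m_k-m_l).
\end{equation}

\smallskip\noindent\textit{Step 3: Convergence of the damage variable.}
For $t\in[k\tau,(k+1)\tau)$, the subscript $\tau$ stands for the value with index $k$, and $\ol y_\tau:=y_{k+1}$, $\ol c_\tau:=c_{k+1}$. The space $L^\infty(0,T;W^{1,p})\cap H^1(0,T;L^2)$ embeds compactly into $C(\ol{\Omega_T})$, see \cite{Sim86}. We apply this to the piecewise affine interpolants. Along a subsequence, $y_\tau$ and $\ol y_\tau$ converge uniformly to an element $y$ of this space with $y(0)=y^0$, and $v_\tau\rightharpoonup\partial_ty$ in $L^2(\Omega_T)$.

Test \eqref{eq:discVI} with $\ol y_\tau-y+\sup|\ol y_\tau-y|\ge0$. Since $f_\tau\ge-C$,
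\[
\Phi(\ol y_\tau)-\Phi(y)\le\int_\Omega a(\nabla\ol y_\tau)\cdot\nabla(\ol y_\tau-y)\dx\le C(1+\|v_\tau\|_2)\sup|\ol y_\tau-y| .
\]
After integration in time, uniform convexity gives $\ol y_\tau\to y$ in $L^p(0,T;W^{1,p}(\Omega))$. The same holds for the time shift $y_\tau$. We may thus assume $\Psi(y_\tau(t))\to\Psi(y(t))$ for a.e.\ $t$.

\smallskip\noindent\textit{Step 4: Convergence of the strains.}
We first show that $(e_\tau(t))_\tau$ is relatively compact in $L^2_{\rm loc}(Y(t))$ for fixed $t$. On a patch $V\Subset Y(t)$ we have $c_\tau\ge c>0$ for small $\tau$. By \eqref{eq:Korn}, there are rigid motions $\varrho_\tau$, equal to zero if $\Hs(V\cap D)>0$, such that $w_\tau:=u_\tau-b_\tau-\varrho_\tau$ is bounded in $H^1(V)$. Let $w_\tau\rightharpoonup w$ along a subsequence. If $\varphi\ge0$ is Lipschitz with compact support in $V$, then $\varphi(w_\tau-w)\in H^1_D$. By \eqref{eq:discEq} and Rellich's theorem,
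\[
\int_V\varphi\,c_\tau\CC e_\tau:\epsilon(w_\tau-w)\dx\to0 .
\]
Now $e_\tau=\epsilon(w_\tau-w)+\epsilon(w+b_\tau)$, and $c_\tau\epsilon(w+b_\tau)$ converges strongly. Hence $\int_V\varphi|\epsilon(w_\tau-w)|^2\dx\to0$, which proves the compactness.

By a diagonal argument and Helly's theorem, we may assume that $e_\tau(t)$ converges in $L^2_{\rm loc}(Y(t))$ for rational $t$, and that $m_\tau\to m$ and $U_\tau\to U_*$ pointwise. Let $S$ be the countable set consisting of $0$ and the discontinuities of $m$. For $t\notin S$, compact $K\subseteq Y(t)$ and small $\lambda$, estimate \eqref{eq:stab} gives
\[
\limsup_{\tau\to0}\sup_{|s-t|\le\lambda}\|e_\tau(s)-e_\tau(t)\|^2_{L^2(K)}\le C_K\big(m(t+\lambda)-m(t-\lambda)\big).
\]
Comparison with rational $s<t$ shows that $e_\tau(t)$ is a Cauchy sequence in $L^2(K)$. Its limit $e(t)$ satisfies
\begin{equation}\label{eq:strain}
e_\tau(s)\to e(t)\quad\text{in }L^2_{\rm loc}(Y(t))\quad\text{as }(\tau,s)\to(0,t),\qquad t\notin S .
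\end{equation}
By Lemma \ref{lem:Korn}, $u_\tau(t)$ converges in $H^1_{\rm loc}(F(t))$ to a field $u(t)$ as in (E1). These convergences are dominated on compact cylinders in $Y$ and $F$, respectively, so $e$ and $u$ are measurable.

Furthermore, $\limsup_\tau\int_{\{y(t)<\lambda\}}|c_\tau e_\tau|^2\dx\le Cg(\lambda)$. Thus $c_\tau\CC e_\tau(t)$ and $\ol c_\tau\CC e_\tau(t)$ both converge to $\sigma(t)$ in $L^2(\Omega)$ for $t\notin S$. Passing to the limit in \eqref{eq:discEq} and in $\int_Kc_\tau Q(e_\tau)\dx\le U_\tau$ yields (E2) with $U_*$ in place of $U$. We define $U(t):=U_*(t^+)$. Then $U=U_*$ outside $S$, and $U(0)\le U_*(0)\le\fF(0,y^0)$ by the monotonicity of $m$ and \eqref{eq:initial}.

\smallskip\noindent\textit{Step 5: The inequalities.}
Let $s$ be rational and $K\subseteq Y(s)$ compact. On $K\times(0,s)$ we have $\ol y_\tau>0$ for small $\tau$, and $f_\tau\to f$ in $L^1$ by dominated convergence. For $\psi$ supported in $K$, we integrate \eqref{eq:discVI} over subintervals of $(0,s)$ and pass to the limit. Countably many choices of $s$, $K$ and $\psi$ then give (E3). Lemma \ref{lem:local}(i) implies \eqref{eq:sub}, so Lemma \ref{lem:lower} provides the continuity in (E1).

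Finally, we sum \eqref{eq:discEI} and use Steps 3 and 4 together with the weak lower semicontinuity of the dissipation. This gives $N(t)\le N(s)$ for all $s<t$ outside a null set. As $N$ is right-continuous, (E4) follows.
\end{proof}

\subsection{The flow rule}

We keep the notation of the preceding proof, with $t_0=0$.

\begin{lemma}\label{lem:memory}
Let $O\Subset\Omega$ be a ball and $l\le k$. Suppose that $y_{k+1}>0$ in $O$, and that $f_j\le\ol f$ in $O$ for $l\le j\le k$, where $\ol f\in L^1(O)$. Then
\[
\Delta_py_{k+1}\le\ol f+\beta v_k\qquad\text{in the sense of distributions on }O\cap\{y_{k+1}<y_l\}.
\]
\end{lemma}

\begin{proof}
Put $G:=O\cap\{y_k<y_l\}$ and $G':=O\cap\{y_{k+1}<y_k\}$. The set in question is $G\cup G'$. Neither constraint is active in the open set $G'$, so \eqref{eq:EL} gives $\Delta_py_{k+1}=f_k+\beta v_k$ there. This settles the case $k=l$. By induction and $v_{k-1}\le0$, we may assume $\Delta_py_k\le\ol f$ in $G$. By a partition of unity, it remains to consider test functions $0\le\psi\in C_c^\infty(G)$.

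Let $\theta_\delta:=\theta((y_k-y_{k+1})/\delta)$ and $a_j:=a(\nabla y_j)$. Test the inequality for $y_{k+1}$ in $G'$ with $\psi\theta_\delta$, test that for $y_k$ in $G$ with $\psi(1-\theta_\delta)$, and add. We obtain
\[
\int_O\Big(\big(\theta_\delta a_{k+1}+(1-\theta_\delta)a_k\big)\cdot\nabla\psi+(\ol f+\beta\theta_\delta v_k)\psi\Big)\dx\ge\int_O\psi\,(a_k-a_{k+1})\cdot\nabla\theta_\delta\dx\ge0
\]
by the monotonicity of $a$. As $\delta\downarrow0$, we have $\theta_\delta\to\one_{G'}$ in $O$. Since $a_k=a_{k+1}$ and $v_k=0$ a.e.\ in $O\setminus G'$, the claim follows.
\end{proof}

\begin{proposition}\label{prop:flow}
For the evolution constructed in Proposition \ref{prop:limit} and a.e.\ $t$, the distribution $\mu(t):=\Delta_py-f-\beta\partial_ty$ is a non-negative measure on $Y(t)\cap\Omega$ which vanishes on $\bigcap_{s<t}\{y(t)<y(s)\}$. Moreover, $\mu\in L^\infty_{\rm loc}(\Omega_T\cap\{0<y<y^0\})$.
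\end{proposition}

\begin{proof}
Non-negativity is (E3). We use the interior Schauder estimate \cite[Chapter 5]{GM12}: for a weak solution of a homogeneous linear system in divergence form with $C^{0,\nu}$-coefficients satisfying the Legendre--Hadamard condition, the $C^{0,\nu}$-norm of the gradient on a ball is bounded by its $L^2$-norm on a larger concentric ball. The constant depends only on the balls, $\nu$, the ellipticity and the $C^{0,\nu}$-norm of the coefficients.

Let $0\le s_1<s_2<T$, and let $O\Subset Y(s_2)\cap\Omega$ be a ball. On a slightly larger ball, the functions $c_\tau(s)$ with $s\le s_2$ and small $\tau$ are uniformly positive and bounded in $C^{0,1-n/p}$. We subtract a rigid motion from $u_\tau(s)$ and use \eqref{eq:Korn}. It follows that $e_\tau(s)$ is bounded in $C^{0,1-n/p}(\ol O)$. Hence
\[
\omega(O,s_1,s_2):=\limsup_{\tau\to0}\omega_\tau<\infty,\qquad\text{where }\omega_\tau:=\sup_{r,s\in[s_1,s_2]}\|f_\tau(r)-f_\tau(s)\|_{C(\ol O)} .
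\]
By the same bound, the convergence in \eqref{eq:strain} is locally uniform in $Y(t)\cap\Omega$. Therefore
\begin{equation}\label{eq:osc}
\omega(O,s_1,s_2)\to0\quad\text{as }s_1\uparrow t,\ s_2\downarrow t,\qquad\text{if }t\notin S\text{ and }O\Subset Y(t)\cap\Omega .
\end{equation}

For $t\in(s_1,s_2)$, Lemma \ref{lem:memory} with $\ol f=f_\tau(t)+\omega_\tau$ gives
\[
\Delta_p\ol y_\tau(t)-f_\tau(t)-\beta v_\tau(t)\le\omega_\tau\qquad\text{on }O\cap\{\ol y_\tau(t)<y_\tau(s_1)\}.
\]
By Steps 3--5 above, we may pass to the limit in the sense of distributions on the open set $\{(x,t)\in O\times(s_1,s_2)\mid y(x,t)<y(x,s_1)\}$. Thus, for a.e.\ $t\in(s_1,s_2)$,
\[
0\le\mu(t)\le\omega(O,s_1,s_2)\,\mathcal L^n\qquad\text{on }O\cap\{y(t)<y(s_1)\}.
\]
The exceptional set of times can be chosen common to all rational $s_1,s_2$ and all balls with rational center and radius. Now \eqref{eq:osc} gives the first assertion, and $s_1=0$ gives the second.
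\end{proof}

\subsection{Existence of weak solutions}

\begin{proposition}[Simultaneous exclusion]\label{prop:exclude}
Let $(y,e,u,U)$ be an evolution without exclusion on $[0,T)$ with $y(0)=z^0$, $\{z^0>0\}$ admissible and $U(0)\le\fF(0,z^0)$. Define
\[
z(t):=y(t)\one_{F(t)},\qquad\fe(t):=\Psi(z(t))+U(t).
\]
Then $(u,z)$ is a weak solution with $z^+=z$ and $\fe_s^+\le\fe(s)$. It satisfies \textup{(a)} and \textup{(b)} of Theorem \ref{thm:main}.
\end{proposition}

\begin{proof}
\textit{Step 1: Fragments.}
By Lemma \ref{lem:lsc}, $F$ is shrinking. Hence every $x\notin F(T)$ has a first time $t_x$ with $x\notin F(t_x)$. If $y(x,t_x)>0$, we call the component $P$ of $Y(t_x)$ containing $x$ a \emph{fragment}. In this case $t_x>0$, because $Y(0)$ is admissible.

The fragment $P$ does not meet $F(t_x)$. For $r<t_x$, it is a connected subset of $Y(r)$ which meets $F(r)$, so $P\subseteq F(r)$. Thus all points of $P$ have the same exit time, and distinct fragments are disjoint. Since they are open, they form an at most countable family $(P_i)$, with exit times $s_i$. For every $t$, we have the disjoint decomposition
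\begin{equation}\label{eq:decomp}
Y(t)=F(t)\cup\bigcup_{s_i\le t}\big(P_i\cap Y(t)\big),
\end{equation}
and each of its members is a union of components of $Y(t)$.

\smallskip\noindent\textit{Step 2: Energy of the fragments.}
By Lemma \ref{lem:trunc}, Lemma \ref{lem:local}(i) and $W_{,z}\ge0$, the function $y\one_{P_i}$ satisfies the hypotheses of Lemma \ref{lem:lower} on $[s_i,T]$. So
\[
\Lambda_i(t):=\Psi(y(t)\one_{P_i})+\D(y\one_{P_i};s_i,t)
\]
is non-decreasing, and $\Lambda_i(s_i)=\Psi(w_i)$ with $w_i:=y(s_i)\one_{P_i}$. Recall that $h(0)=0$ and that $\nabla y$ and $\partial_ty$ vanish a.e.\ outside $Y$. Hence \eqref{eq:decomp} gives
\begin{equation}\label{eq:split}
\Psi(y(t))+\D(y;0,t)=\Psi(z(t))+\int_0^t\!\!\int_{F(r)}\big(\alpha|\partial_ty|+\beta|\partial_ty|^2\big)\dx\dr+\sum_{s_i\le t}\Lambda_i(t).
\end{equation}
In particular $\sum_i\Psi(w_i)<\infty$. As the $P_i$ are disjoint,
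\begin{equation}\label{eq:W11}
\sum_i\|w_i\|_{W^{1,1}(\Omega)}\le\sum_i\int_{P_i}\big(2+|\nabla w_i|^p\big)\dx<\infty .
\end{equation}

\smallskip\noindent\textit{Step 3: Properties (i)--(iv) and (a).}
For every $t$ we have
\begin{equation}\label{eq:SBV}
z(t)=z^0+\int_0^t\partial_ty\,\one_F\dr-\sum_{s_i\le t}w_i\qquad\text{a.e.\ in }\Omega .
\end{equation}
This is clear on $F(t)$. At a point $x\notin F(t)$, the first two terms add up to $y(x,t_x)$, which is also the value of the sum.

By \eqref{eq:W11} and \eqref{eq:SBV}, $z\in SBV(0,T;L^1(\Omega))$ with
\[
\da z=\partial_ty\,\one_F,\qquad z^+(t)=z(t),\qquad z^-(t)=z(t)+\sum_{s_i=t}w_i .
\]
So $\{z^-(t)>0\}$ consists of $F(t)$ and of non-admissible components of $Y(t)$. This proves $\AD(\{z^->0\})=F$ and (iv). Property (a) follows from \eqref{eq:W11} and the Sobolev embedding.

Lemma \ref{lem:local}(i) with $A=F(t)$ gives (iii), since $\alpha\ge0$. With $\psi=1$, it also gives $W_{,z}(e,z)\in L^1(F)$. The rest of (i) follows from Lemma \ref{lem:trunc}, the boundedness of $U$ and Lemma \ref{lem:Korn}. By \eqref{eq:nowork}, the integrals of $\sigma$ in (E2) and (E4) may be restricted to $F$. In particular, (ii) holds.

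\smallskip\noindent\textit{Step 4: Property (b).}
Since $F$ is open, $F(r)\uparrow F(t)$ as $r\downarrow t$. Together with (E1), this shows that $\fe$ is right-continuous. By (E2), $\E(e(t),z(t))\le\fe(t)$ for a.e.\ $t$. By \eqref{eq:split},
\[
\fe(t)+\D(z;0,t)+\sum_{s_i\le t}\Psi(w_i)-\mathcal W(0,t)=N(t)-\sum_{s_i\le t}\big(\Lambda_i(t)-\Lambda_i(s_i)\big).
\]
The right-hand side is non-increasing, which proves \eqref{eq:EIall}.

Let $s\in[0,T)$ and let $\zeta\in\V(z(s))$ be bounded. For $t>s$ we have $\zeta\one_{F(t)}\in\V_0(y(t))$. For a.e.\ $t>s$, Lemma \ref{lem:local}(ii), Young's inequality and $z(t)\le z(s)$ therefore yield
\[
2U(t)=\int_{F(t)}\sigma(t):\epsilon(b(t)+\zeta)\dx\le U(t)+\int_{F(s)}W\big(\epsilon(b(t)+\zeta),z(s)\big)\dx .
\]
Letting $t\downarrow s$ gives \eqref{eq:upperAll} for bounded $\zeta$, and then on $\V_0(z(s))$ by density.

\smallskip\noindent\textit{Step 5: Property (v).}
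The function $\fe+\D(z;0,\cdot)-\mathcal W(0,\cdot)$ is non-increasing, and its last two terms are continuous. Hence $\fe$ has left limits $\fe(s^-)\ge\fe(s)$, and
\[
\fe(t)+\D(z;0,t)+\sum_{s\in J_z\cap(0,t]}\big(\fe(s^-)-\fe(s)\big)\le\fe(0)+\mathcal W(0,t).
\]
Put $\fe_0^+:=\fe(0)$, and $\fe_s^+:=\min\{\fe(s),\E^-(s)\}$ for $s\in J_z$. Since $\E^-(s)\le\fe(s^-)$, we have
\[
0\le\E^-(s)-\fe_s^+\le\fe(s^-)-\fe(s),
\]
and \eqref{eq:EI} follows. Estimate \eqref{eq:upper} follows from \eqref{eq:upperAll} for $s\in J_z$, and from $U(0)\le\fF(0,z^0)$ for $s=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply Proposition \ref{prop:exclude} to the evolution from Proposition \ref{prop:limit} with $t_0=0$ and $y^0=z^0$. Only (c) remains to be shown. As $z=y$ in $F$, the assertions on $\mu$ are contained in Proposition \ref{prop:flow}.

For a.e.\ $x$, the function $y(x,\cdot)$ is absolutely continuous and non-increasing. Hence almost every point $(x,t)$ with $\partial_ty<0$ satisfies $y(x,t)<y(x,s)$ for all $s<t$. Therefore $\mu^{\rm ac}\ge0$, $\da z\le0$ and $\mu^{\rm ac}\,\da z=0$ a.e.\ in $F$. These relations are equivalent to \eqref{eq:flow}, and to \eqref{eq:inclusion} wherever $\mu$ is a function.
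\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:eta}]
We combine our construction with the restarts and the use of Zorn's lemma in \cite{HK15a}. For an evolution without exclusion on $[0,t_1)$ with $y(0)=z^0$, put $z:=y\one_F$ and
\[
d(t):=U(t)-\fF(t,y(t))=U(t)-\fF(t,z(t)).
\]
Let $\mathcal P$ be the set of all such evolutions, with $0<t_1\le T$, for which $d\le\eta$ everywhere, and $d\le0$ at $0$ and on $J_z\setminus\bigcup_{s\in C_z}(s,s+\eta)$. We order $\mathcal P$ by extension.

The union of a chain belongs to $\mathcal P$. Indeed, a chain has a countable cofinal subset, (E2) and (E4) bound $y$ uniformly in $L^\infty(W^{1,p})\cap H^1(L^2)$, and Lemma \ref{lem:lower} gives continuity up to the final time. The other conditions are inherited from the subintervals.

Consider an element of $\mathcal P$ with $t_1<T$. By (E1) and (E2), $\fF(t,y(t))\le U(t)$ for a.e.\ $t<t_1$. So Lemma \ref{lem:lsc} gives $\fF(t_1,y(t_1))\le U(t_1^-)$. Continue the evolution from $y(t_1)$ by Proposition \ref{prop:limit}. Then $d(t_1)\le0$ and $U(t_1)\le U(t_1^-)$, so the concatenation satisfies (E1)--(E4).

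Since $U$ is right-continuous and $\fF(\cdot,y)$ is lower semicontinuous, $d\le\eta$ on $[t_1,t_1+\lambda)$ for some $\lambda\in(0,\eta)$. After decreasing $\lambda$, either $t_1\in C_z$ or $J_z\cap(t_1,t_1+\lambda)=\emptyset$. In both cases the restriction to $[0,t_1+\lambda)$ lies in $\mathcal P$. The same argument at $t_1=0$ shows $\mathcal P\ne\emptyset$. Hence $\mathcal P$ has a maximal element, and it is defined on $[0,T)$. Proposition \ref{prop:exclude} completes the proof.
\end{proof}

\subsection{Optimality of the time regularity}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
We surround many small balls by weak shells which must fail at distinct times.

\smallskip\noindent\textit{Step 1: The initial datum.}
Fix $x_*\in\Omega$. There are disjoint closed balls $\ol B_{3r_j}(x_j)\subset\Omega\setminus\{x_*\}$ with $r_j\le1$ which accumulate only at $x_*$ and satisfy
\begin{equation}\label{eq:radii}
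\sum_jr_j^{\nu}=\infty\qquad\text{for all }\nu<n .
\end{equation}
Indeed, for large $m$ and small $r$, the set $\{2^{-m-1}<|x-x_*|<2^{-m}\}$ contains at least $c_mr^{-n}$ disjoint closed balls of radius $3r$. It suffices to choose $r$ with $c_mr^{-1/m}\ge1$.

Put $K_j:=\ol B_{r_j/2}(x_j)$, $M_j:=\{r_j\le|x-x_j|\le2r_j\}$ and $M:=\{x_*\}\cup\bigcup_jM_j$. For numbers $\lambda_j\in(0,r_j]$ to be chosen, let
\[
z^0:=\min\Big\{1,\ \operatorname{dist}(\cdot,M)+\sum_j\lambda_j\big(1-r_j^{-1}\operatorname{dist}(\cdot,M_j)\big)_+\Big\}.
\]
Then $|\nabla z^0|\le2$, $z^0=\lambda_j$ on $M_j$, and $z^0\ge r_j/2$ on $K_j$. The set $\{z^0>0\}=\ol\Omega\setminus\{x_*\}$ is connected, and hence admissible.

Let $(u,z)$ be any weak solution. Inequality \eqref{eq:upper} with $s=0$, $\zeta=0$, and \eqref{eq:EI} give
\begin{equation}\label{eq:uniform}
\sup_t\|z^\pm(t)\|_{W^{1,p}(\Omega)}+\|\da z\|_{L^2(\Omega_T)}\le C,
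\end{equation}
because $|\mathcal W(0,t)|\le C(\operatorname{ess\,sup}\E(e,z))^{1/2}$. The constant depends neither on the solution nor on the $\lambda_j$. By (iv), the jump at a time $s$ vanishes on $F(s)$, and $\{z^+(t)>0\}=F(t)$. Therefore
\begin{equation}\label{eq:tilde}
z^+(t)=\widetilde z(t)\one_{F(t)},\qquad\widetilde z(t):=z^0+\int_0^t\da z\dr .
\end{equation}

\smallskip\noindent\textit{Step 2: Persistence.}
Let $K$ be the closure of an open subset of $\Omega$, and let $c>0$. There is a time $\vartheta(K,c)\in(0,T)$, independent of the solution and of the $\lambda_j$, such that
\begin{equation}\label{eq:persist}
t\le\vartheta(K,c),\quad K\subseteq F(s)\text{ for all }s<t\quad\Longrightarrow\quad z^-(t)\ge z^0-c\ \text{ on }K .
\end{equation}
Indeed, $\|z^-(t)-z^0\|_{L^2(K)}\le C\sqrt t$ by \eqref{eq:uniform} and \eqref{eq:tilde}. By compactness, a bounded sequence in $W^{1,p}(\Omega)$ which tends to $0$ in $L^2(K)$ does so uniformly on $K$.

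The complement in $\ol\Omega$ of $x_*$ and of the balls $\ol B_{2r_i}(x_i)$, $i\ne j$, is open and connected, and it contains $\partial\Omega$. By Lemma \ref{lem:Korn}, it contains the closure $L_j$ of an admissible neighborhood of $K_j$. We have $z^0\ge2c_j$ on $L_j$, where $c_j>0$ depends on $\lambda_j$ but on no other $\lambda_i$. With $\vartheta_j:=\vartheta(L_j,c_j)$, we claim that
\begin{equation}\label{eq:attached}
K_j\subseteq L_j\subseteq F(\vartheta_j).
\end{equation}
Otherwise, since $F$ is open, there is a first time $t\le\vartheta_j$ with $L_j\not\subseteq F(t)$. By \eqref{eq:persist}, $z^-(t)>0$ on $L_j$. As $L_j$ is the closure of an admissible set, this gives $L_j\subseteq F(t)$, a contradiction.

\smallskip\noindent\textit{Step 3: Failure of the shells.}
Choose $\kappa>0$ and $\lambda_0\in(0,1]$ with $h'-\alpha\ge2\beta\kappa$ on $[0,\lambda_0]$. The function $\varphi_j(x):=(2|x-x_j|/r_j-3)^2$ equals $1$ on $\partial M_j$ and $0$ on the sphere $|x-x_j|=3r_j/2$. Since $p>2$, $\Delta_p\varphi_j$ is bounded on $M_j$. We require
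\begin{equation}\label{eq:small}
\lambda_j\le\lambda_0,\qquad\lambda_j^{p-1}\sup_{M_j}|\Delta_p\varphi_j|\le\beta\kappa,\qquad T_j:=\lambda_j/\kappa<T/j .
\end{equation}
For $t\le T_j$, let
\[
\ol z:=\lambda_j-\kappa t+\lambda_j\varphi_j\ge0,\qquad\psi:=(z^+-\ol z)_+\one_{M_j}.
\]
On $\partial M_j$ we have $z^+\le\lambda_j\le\ol z$, so $\psi(t)\in W^{1,p}(\Omega)$. Also, $\psi(t)$ vanishes outside $F(t)$. By monotonicity of $a$ and integration by parts,
\[
\int_{M_j}a(\nabla z)\cdot\nabla\psi\dx\ge\int_{M_j}a(\nabla\ol z)\cdot\nabla\psi\dx\ge-\beta\kappa\int_{M_j}\psi\dx .
\]
Since $W_{,z}\ge0$, inequality \eqref{eq:VI} gives $\int_{M_j}(\da z+\kappa)\psi\dx\le0$ for a.e.\ $t<T_j$. Let $t_x$ be the exit time of $x$ from $F$, with $t_x=\infty$ if there is none. Integrating in time and using \eqref{eq:tilde}, we find
\[
\frac12\|\psi(T_j)\|_2^2\le\frac12\int_{M_j}(\widetilde z-\ol z)_+^2\big(x,\min\{t_x,T_j\}\big)\dx=\int_0^{T_j}\!\!\int_{M_j}(\da z+\kappa)\psi\dx\dt\le0 .
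\]
So $z^+(T_j)$ vanishes on the sphere $|x-x_j|=3r_j/2$. As $F(T_j)=\{z^+(T_j)>0\}$ is admissible,
\begin{equation}\label{eq:detached}
K_j\cap F(T_j)=\emptyset .
\end{equation}

\smallskip\noindent\textit{Step 4: Conclusion.}
Choose the $\lambda_j$ recursively so small that \eqref{eq:small} holds, $T_j\le\vartheta(K_j,r_j/4)$, and $T_j<\vartheta_{j-1}$ for $j\ge2$. Let $s_j$ be the first time with $K_j\not\subseteq F(s_j)$. By \eqref{eq:attached} and \eqref{eq:detached}, $\vartheta_j<s_j\le T_j$. Hence the $s_j$ decrease strictly to $0$.

By \eqref{eq:persist}, $z^-(s_j)\ge r_j/4$ on $K_j$. So the ball $K_j$ lies in a single component of $\{z^-(s_j)>0\}$, and this component is not admissible. By (iv), $z^+(s_j)=0$ on $K_j$. Consequently,
\[
\operatorname{Jump}_q(z;t)\ge c\sum_{s_j<t}r_j^{1+n/q}.
\]
The sum contains all but finitely many $j$. If $q>n/(n-1)$, then $1+n/q<n$, and the sum diverges by \eqref{eq:radii}.
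\end{proof}

\appendix

\section{Truncation on components}

The following is a variant of the truncation lemma in \cite{HK15a}.

\begin{lemma}\label{lem:trunc}
Let $0\le y\in W^{1,p}(\Omega)$, and let $A$ be a union of components of $\{y>0\}$. Then $y\one_A\in W^{1,p}(\Omega)$ and $\nabla(y\one_A)=\one_A\nabla y$.
\end{lemma}

\begin{proof}
For $\delta>0$, the sets $A\cap\{y\ge\delta\}$ and $\{y\ge\delta\}\setminus A$ are compact and disjoint. Let $\chi$ be smooth, equal to $1$ near the first and to $0$ near the second. Then $(y-\delta)_+\one_A=\chi(y-\delta)_+$ lies in $W^{1,p}(\Omega)$ and has gradient $\one_{A\cap\{y>\delta\}}\nabla y$. Let $\delta\downarrow0$.
\end{proof}

\section{Majorants with small gradient}

\begin{lemma}\label{lem:major}
Let $p>n$. For every $\kappa>0$ there is a constant $C_\kappa$ such that each $w\in W^{1,p}(\Omega)$ has a majorant $\ol w\in W^{1,p}(\Omega)$ with
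\[
\ol w\ge|w|,\qquad\|\nabla\ol w\|_p\le\kappa\|w\|_{W^{1,p}(\Omega)},\qquad\|\ol w\|_2\le C_\kappa\|w\|_2 .
\]
\end{lemma}

\begin{proof}
There is an extension operator which is bounded on both $L^2$ and $W^{1,p}$ \cite[Chapter VI]{Ste70}. After a cut-off and passing to the modulus, we may assume that $0\le w\in W^{1,p}(\R^n)$ has compact support.

Fix $j\in\mathbb Z$. To each point $x$ of the compact set $\{w\ge2^j\}$, assign the open ball with center $x$ and radius $\operatorname{dist}(x,\{w\le2^{j-1}\})$. By Vitali's lemma, there are finitely many disjoint balls $B_{ji}$ of this family, with radii $r_{ji}$, whose triples cover $\{w\ge2^j\}$. The truncation of $w$ between $2^{j-1}$ and $2^j$ oscillates by $2^{j-1}$ on $B_{ji}$. Morrey's inequality and the inclusion $B_{ji}\subseteq\{w>2^{j-1}\}$ therefore give
\[
\sum_i2^{jp}r_{ji}^{n-p}\le C\int_{\{2^{j-1}<w<2^j\}}|\nabla w|^p\dx,\qquad\sum_ir_{ji}^n\le C\mathcal L^n(\{w>2^{j-1}\}).
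\]
For $L\ge1$, let $0\le\varphi_{ji}\le2^{j+1}$ be equal to $2^{j+1}$ on $3LB_{ji}$ and to $0$ outside $4LB_{ji}$, with $|\nabla\varphi_{ji}|\le2^{j+1}/(Lr_{ji})$. Then $\ol w:=\sup_{j,i}\varphi_{ji}\ge w$. Approximating by finite maxima, we obtain
\begin{align*}
\int|\nabla\ol w|^p\dx&\le\sum_{j,i}\int|\nabla\varphi_{ji}|^p\dx\le CL^{n-p}\int|\nabla w|^p\dx,\\
\int\ol w^2\dx&\le CL^n\sum_j4^j\mathcal L^n(\{w>2^{j-1}\})\le CL^n\int w^2\dx .
\end{align*}
Since $p>n$, it suffices to take $L$ large.
\end{proof}

\end{document}
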